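\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\e}{{\rm e}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\section*{EXACT $\kappa$-POINCAR\'E COVARIANT STATISTICS WITH ON-SHELL OSCILLATORS}
\end{center}
\bigskip

\begin{abstract}
We consider the positive energy representations of the $D=4$ timelike
$\kappa$-Poincar\'e algebra at finite $\kappa$. We construct in closed form a
unitary twist which maps the classical tensor product of two such
representations onto the $\kappa$-deformed one. It provides the
$\kappa$-covariant Bose and Fermi statistics for any number of particles,
massive or massless, with any spin. We introduce covariant on-shell
oscillators and a $\kappa$-multiplication under which they obey the canonical
relations, with classical addition law for the fourmomenta (in geodesic
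coordinates) as well as for the Lorentz generators. Finally we show that this
statistics cannot be replaced by a binary exchange relation. For scalar
particles the covariant binary relation is unique up to sign, and we determine
all three-particle states which it allows. They depend on seven variables
instead of nine, and in the bosonic case none of them has odd spin.
\end{abstract}
\bigskip

\section{Introduction.}

The coproduct of the $\kappa$-Poincar\'e algebra \cite{lnrt}, \cite{mr} is not
symmetric, so the usual symmetrization of multiparticle states does not
commute with the $\kappa$-deformed symmetries. Daszkiewicz, Lukierski and
Woronowicz \cite{dlw} introduced a $\kappa$-multiplication of oscillators which
restores the bosonic symmetry and the classical addition of fourmomenta. Their
rule takes the oscillators off-shell and is adjusted only to the coproduct of
translations. A relativistic $\kappa$-statistics requires the answer to two
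further questions:

i) Is there, at finite $\kappa$, a unitary action of permutations on the
on-shell $n$-particle states which commutes with all ten generators? If so,
can the $\kappa$-multiplication and the classical addition law be kept?

ii) Can such statistics be described, as in \cite{dlw}, by a relation which
exchanges two neighbouring oscillators?

The most complete results known to us are due to Young and Zegers. They found
the covariant exchange of two scalar particles in $D=4$ up to order
$\kappa^{-3}$, and conjectured its existence and uniqueness to all orders
\cite{yz1}. In $D=2$ they treated exactly $n\leq 4$ scalar particles
\cite{yz2}.\footnote{They also showed there that the exchanges of neighbouring
pairs violate the braid relation, and that in the standard basis the additive
on-shell labels do not cover all two-particle states. An elementary form of the
$D=2$ exchange is given in \cite{miao}, where $D>2$ is left open.} They further
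calculated the first orders of an $R$-matrix and of a coassociator, explained
how these define the $n$-particle statistics \cite{yz3}, and proved by a
cohomological argument that the $\kappa$-Poincar\'e algebra is a cochain twist
of the classical one \cite{yz4}. The last theorem concerns formal power series
in $1/\kappa$. It gives neither a closed formula nor an operator at finite
$\kappa$. More recently it was argued \cite{akg} that for the timelike
deformation a Fock space might not exist at all, while a covariant Fock space
was obtained for the lightlike deformation, which has a triangular $R$-matrix
\cite{fm}.\footnote{Other proposals are reviewed in \cite{miao}, \cite{ab}.}

In this paper both questions are answered in $D=4$, without expansion in
$1/\kappa$. The answer to i) is positive for all masses, spins and particle
numbers, and is given by elementary functions. The answer to ii) is negative
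already for scalar particles, and we describe exactly which three-particle
states are lost.

We shall work with $\kappa>0$ in the Majid--Ruegg basis \cite{mr}.\footnote{The
basis of \cite{dlw} is obtained by $P_i\to\e^{P_0/2\kappa}P_i$. We shall not
need the antipodes.} The rotations $M_i$ and boosts $N_i$ span the classical
Lorentz algebra, the $P_\mu$ commute, and the remaining relations are

a) algebraic sector
\begin{equation}
[M_i,P_0]=0\;,\qquad [M_i,P_j]=i\epsilon_{ijk}P_k\;,\qquad [N_i,P_0]=iP_i\;,
\label{alg1}
\end{equation}
\begin{equation}
[N_i,P_j]=i\delta_{ij}\Big[\frac{\kappa}{2}\big(1-\e^{-2P_0/\kappa}\big)
+\frac{\vec P^2}{2\kappa}\Big]-\frac{i}{\kappa}P_iP_j\;,\label{alg2}
\end{equation}

b) coalgebra sector ($P_0$ and $M_i$ are primitive)
\begin{equation}
\Delta(P_i)=P_i\otimes1+\e^{-P_0/\kappa}\otimes P_i\;,\label{cop}
\end{equation}
\begin{equation}
\Delta(N_i)=N_i\otimes1+\e^{-P_0/\kappa}\otimes N_i
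+\frac1\kappa\epsilon_{ijk}P_j\otimes M_k\;.\label{con}
\end{equation}
The mass $m\geq0$ is defined by the value of the Casimir
\begin{equation}
\Big(2\kappa\sinh\frac{P_0}{2\kappa}\Big)^2-\e^{P_0/\kappa}\vec P^2
=\Big(2\kappa\sinh\frac{m}{2\kappa}\Big)^2\;.\label{cas}
\end{equation}
Below we put $\kappa=1$. It is restored by dividing all momenta and masses by
$\kappa$.

In Sect.~2 we write the $\kappa$-deformed tensor product in terms of de Sitter
momentum space. A pair of on-shell momenta is then a geodesic triangle. In
Sect.~3 we compare it with the flat triangle having the same sides, and this
gives the twist.\footnote{Such comparison is an old tool of geometry. Close in
spirit are the identification of the moduli of hyperbolic and Euclidean
polygons \cite{kmt} and the local linearization of the composition law on
symmetric spaces \cite{rou}. No result of these works is used below.} In
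Sect.~4 we construct the Fock space and the $\kappa$-multiplication. In
Sect.~5 we solve the binary exchange relations for three particles.

\section{The $\kappa$-deformed tensor product at finite $\kappa$.}

The de Sitter geometry of $\kappa$-deformed momenta \cite{kgn} and the finite
Lorentz transformations of several momenta \cite{mr}, \cite{gm}, \cite{akg}
are known. We derive them in the form which we shall need.

We write the fivevectors as $x=X+X_4\,o$, where $X$ is a fourvector and $o$ is
the fifth basis vector, and we put
\begin{equation}
\sca{x}{x'}=X_4X_4'-X\cdot X'\;,\qquad X\cdot X'=X_0X_0'-\vec X\vec X'\;,\qquad
X_\pm=X_4\pm X_0\;.
\end{equation}
De Sitter space is given by $\sca{x}{x}=1$, and the stabilizer of $o$ in
$SO_0(1,4)$ is the Lorentz group $SO_0(1,3)$. We introduce the following
generators of $so(1,4)$ (the variations which are not written vanish)
\begin{equation}
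\begin{aligned}
&T_{\vec v}:\;\;\delta\vec X=\vec vX_+\;,\;\;\delta X_-=-2\vec v\vec X\;,
&\qquad&D:\;\;\delta X_\pm=\pm X_\pm\;,\\
&\bar T_{\vec v}:\;\;\delta\vec X=\vec vX_-\;,\;\;\delta X_+=-2\vec v\vec X\;,
&&R_{\vec v}:\;\;\delta\vec X=\vec v\times\vec X\;.
\end{aligned}
\end{equation}
They satisfy
\begin{equation}
[D,T_{\vec v}]=-T_{\vec v}\;,\qquad[D,\bar T_{\vec v}]=\bar T_{\vec v}\;,\qquad
[T_{\vec v},\bar T_{\vec\xi}\,]=2R_{\vec v\times\vec\xi}+2(\vec v\vec\xi\,)D\;,
\label{so}
\end{equation}
and the Lorentz boosts are generated by
$L_{\vec\xi}=\frac12(T_{\vec\xi}-\bar T_{\vec\xi})$. The matrices
$g=\exp(T_{\vec P})\exp(P_0D)$ form a group, whose multiplication law is the
coproduct of $P_\mu$. The point $g\,o$ has the coordinates
\begin{equation}
X_+=\e^{P_0}\;,\qquad\vec X=\e^{P_0}\vec P\;,\qquad
X_4=\cosh P_0-\tfrac12\e^{P_0}\vec P^2=\cosh m\;,\label{emb}
\end{equation}
so it determines $g$. The linear action of the Lorentz group on this point
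reproduces (\ref{alg1}), (\ref{alg2}).

We shall label the momenta by geodesic coordinates. For a fourvector $p$ in
the closed forward cone, with $p\cdot p=m^2$, we put
\begin{equation}
x(p)=\sigma(m)\,p+\cosh m\;o\;,\qquad\sigma(m)=\frac{\sinh m}{m}\;,\qquad
\sigma(0)=1\;,
\end{equation}
and we define $P_\mu(p)$ and $g(p)$ by $g(p)\,o=x(p)$. The cone is mapped in
this way one-to-one onto the union of all mass-shells (\ref{cas}) with
$P_0\geq0$. The label $p_\mu$ is the eigenvalue of the generator
\begin{equation}
{\cal K}_0=\frac{\sinh P_0+\frac12\e^{P_0}\vec P^2}{\sigma(m)}\;,\qquad
{\cal K}_i=\frac{\e^{P_0}P_i}{\sigma(m)}\;,\label{K}
\end{equation}
and $({\cal K}_\mu,M_i,N_i)$ satisfy the classical Poincar\'e algebra.

By a \emph{positive energy representation} $V$ we therefore mean a unitary
representation of the covering of the Poincar\'e group on a separable Hilbert
space, with the spectrum of ${\cal K}_\mu$ in the closed forward cone and
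without states of zero momentum. We recall its structure \cite{mack}. It is a
direct integral over $m\geq0$ of representations induced from the little
groups, with invariant measure
$d\mu_m(p)=\delta(p\cdot p-m^2)\theta(p_0)d^4p$. The operator $U(\Lambda)$,
$\Lambda\in SL(2,\mathbb C)$, maps unitarily the fibre over $p$ onto the fibre
over $\Lambda p$. Every bounded intertwiner acts fibrewise and commutes with
these maps. We denote by $\ket p$ any vector of the fibre over $p$, i.e.\ we
suppress the spin and degeneracy labels.

There is a second transformation which takes $o$ to $x(p)$, namely the
hyperbolic rotation $t(p)\in SO_0(1,4)$ generated by $o\mapsto p$,
$X\mapsto(p\cdot X)\,o$. Explicitly
\begin{equation}
t(p)\,o=x(p)\;,\qquad
t(p)X=X+\sigma(m)(p\cdot X)\,o+\frac{\sigma(m)^2}{1+\cosh m}(p\cdot X)\,p\;.
\label{t}
\end{equation}
Hence
\begin{equation}
h(p)=g(p)^{-1}t(p)\label{h}
\end{equation}
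is a Lorentz transformation. Because the cone is contractible, $h$ has a unique
continuous lift to $SL(2,\mathbb C)$ with $h(0)=1$, which we shall use from
now on. From $t(\Lambda p)=\Lambda t(p)\Lambda^{-1}$ we get
\begin{equation}
\Lambda\,g(p)=g(\Lambda p)\,\lambda(\Lambda,p)\;,\qquad
\lambda(\Lambda,p):=h(\Lambda p)\,\Lambda\,h(p)^{-1}\;.\label{lam}
\end{equation}

The $\kappa$-deformed product $V_1\otimes_\kappa V_2$ is the Hilbert space
$V_1\otimes V_2$ in which the state $\ket p\otimes\ket q$ has the momentum
$p\oplus q$, and the Lorentz group acts by $U_\kappa$, where
\begin{equation}
x(p\oplus q)=g(p)\,x(q)\;,\qquad
U_\kappa(\Lambda)\ket p\otimes\ket q
=U(\Lambda)\ket p\otimes U(\lambda(\Lambda,p))\ket q\;.\label{tens}
\end{equation}
By (\ref{lam}), $U_\kappa$ is conjugate to $U\otimes U$ by the unitary operator
$\ket p\otimes\ket q\mapsto\ket p\otimes U(h(p))\ket q$, so it is a unitary
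representation.

Let us check that its generators are the coproducts. For
$\Lambda=1+L_{\vec\xi}$ the generator of $\lambda$ is the Lorentz part of
$g^{-1}L_{\vec\xi}\,g$. Modulo $T$ and $D$ we have
$L_{\vec\xi}\equiv-\frac12\bar T_{\vec\xi}$, and (\ref{so}) gives
\begin{equation}
g^{-1}L_{\vec\xi}\,g\equiv\e^{-P_0}L_{\vec\xi}+R_{\vec P\times\vec\xi}\;,\qquad
g^{-1}R_{\vec v}\,g\equiv R_{\vec v}\;.
\end{equation}
Since $L_{\vec\xi}$ and $R_{\vec v}$ are represented by $i\vec\xi\vec N$ and
$-i\vec v\vec M$, we obtain (\ref{con}) and the primitive coproduct of $M_i$.

It follows from (\ref{lam}) that under (\ref{tens}) both points
\begin{equation}
y=x(p)\;,\qquad z=x(p\oplus q)\label{yz}
\end{equation}
transform linearly. Further, $z=t(p)\,x(q')$ with $q'=h(p)^{-1}q$. If $p$ and
$q$ have the masses $m_1$ and $m_2$, we see from (\ref{t}) that the fourvector
part of $z$ is a positive combination of $p$ and $q'$, and that
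\begin{equation}
\sca{o}{z}=\cosh m_1\cosh m_2+\sigma(m_1)\sigma(m_2)\,p\cdot q'
\;\geq\;\cosh(m_1+m_2)\;.\label{thr}
\end{equation}
Equality holds only if $q'$ is proportional to $p$, i.e.\ on a set of measure
zero. Thus $p\oplus q$ lies in the cone and $V_1\otimes_\kappa V_2$ is again a
positive energy representation. The product is associative, because
$g(p\oplus q)=g(p)g(q)$ implies
$\lambda(\Lambda,p\oplus q)=\lambda(\lambda(\Lambda,p),q)$, and this identity
lifts to $SL(2,\mathbb C)$ by continuity in $\Lambda$.

We denote by $V_1\otimes_0V_2$ the classical product, in which
${\cal K}_\mu$, $M_i$ and $N_i$ are additive.

\section{Exact twist and the exchange of two particles.}

Let $k$ and $l$ be two nonproportional momenta with masses $m_1,m_2\geq0$.
Their classical sum $K=k+l$ has the mass $M>m_1+m_2$. With $u=K/M$ we can write
\begin{equation}
k=\omega_1u+\bar r\,\hat e\;,\qquad l=\omega_2u-\bar r\,\hat e\;,\label{flat}
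\end{equation}
where $\hat e$ is a unit spacelike vector orthogonal to $u$ and
\begin{equation}
\omega_{1,2}=\frac{M^2\pm(m_1^2-m_2^2)}{2M}\;,\qquad
\bar r=\frac1{2M}\prod_{\pm,\pm}(M\pm m_1\pm m_2)^{1/2}\;.
\end{equation}
The pairs $(k,l)$ are therefore parametrized by $(K,\hat e)$.

We look now for all pairs $(p,q)$ with the same masses and with $p\oplus q=K$.
We use the abbreviations
\begin{equation}
c_i=\cosh m_i\;,\quad\sigma_i=\sigma(m_i)\;,\quad C=\cosh M\;,\quad S=\sinh M\;.
\end{equation}
In (\ref{yz}) we have $z=Su+Co$ and $y=Y+c_1o$ with $Y=\sigma_1p$. The
mass-shell condition for $q$ reads $\sca{y}{z}=c_1C-S\,Y\cdot u=c_2$, and the
one for $p$ reads $Y\cdot Y=c_1^2-1$. Their general solution is
\begin{equation}
Y=\varepsilon_1u+r\,\hat e\;,\qquad\varepsilon_1=\frac{c_1C-c_2}{S}>0\;,
\label{curved}
\end{equation}
where $\hat e$ is again an arbitrary unit vector orthogonal to $u$, and $r>0$
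is given by
\begin{equation}
S^2r^2=C^2+c_1^2+c_2^2-2Cc_1c_2-1=4\prod_{\pm,\pm}\sinh\frac{M\pm m_1\pm m_2}{2}\;.
\end{equation}
In order to find $q$ we apply $t(p)^{-1}=t(-p)$ to $z$. From (\ref{t}) we get
\begin{equation}
t(-p)\,z=Su-\gamma Y+c_2o=\varepsilon_2u-\gamma r\,\hat e+c_2o\;,\qquad
\gamma=\frac{C+c_2}{1+c_1}\;,\label{second}
\end{equation}
where, because $C>c_1c_2$,
\begin{equation}
\varepsilon_2=S-\gamma\varepsilon_1
=\frac{C(C-c_1c_2)+(Cc_2-c_1)+(c_2^2-1)}{S(1+c_1)}>0\;.
\end{equation}
The point (\ref{second}) is thus equal to $x(q')$, where
$q'=(\varepsilon_2u-\gamma r\hat e)/\sigma_2$ has positive energy and mass
$m_2$, and $q=h(p)q'$. We see that the pairs $(p,q)$ above the threshold
(\ref{thr}) are parametrized by the same variables $(K,\hat e)$ as the pairs
$(k,l)$. This defines a bijection
\begin{equation}
(k,l)\mapsto(p,q)\;,\qquad p\oplus q=k+l\;.\label{map}
\end{equation}

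In order to include spin we express (\ref{map}) by Lorentz transformations. Let
$b(\chi)\in SL(2,\mathbb C)$ be the one-parameter group of boosts in the plane
$(u,\hat e)$, with $b(\chi)(u\pm\hat e)=\e^{\pm\chi}(u\pm\hat e)$. Comparing
the components along $u\pm\hat e$ in (\ref{flat}), (\ref{curved}) and
(\ref{second}), we obtain $p=\Lambda_1k$ and $q=\Lambda_2l$, where
\begin{equation}
\Lambda_1=b(\chi_1)\;,\qquad\Lambda_2=h(p)\,b(-\chi_2)\;,\label{L12}
\end{equation}
\begin{equation}
\e^{\chi_1}=\frac{\varepsilon_1+r}{\sigma_1(\omega_1+\bar r)}\;,\qquad
\e^{\chi_2}=\frac{\varepsilon_2+\gamma r}{\sigma_2(\omega_2+\bar r)}\;.
\end{equation}
These formulae are valid also for vanishing masses.

We need further the Jacobian of (\ref{map}). The classical two-particle phase
space is
\begin{equation}
d\mu_{m_1}(k)\,d\mu_{m_2}(l)=\frac{\bar r}{4M}\,d\Omega(\hat e)\,d^4K\;.
\end{equation}
Let $dv=d^4X/X_4$ be the $SO(1,4)$-invariant volume of de Sitter space. In
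geodesic coordinates $dv(z)=\sigma(M)^3d^4K$. On the positive energy shell of
$x=x(q)$ we have
\begin{equation}
\sigma_2^2\,d\mu_{m_2}(q)=\delta(X\cdot X-\sinh^2m_2)\,d^4X
=\tfrac12\,\delta(\sca{o}{x}-c_2)\,dv(x)\;.
\end{equation}
We transport this measure by the isometry $g(p)$, which takes $(o,x)$ to
$(y,z)$, and get
\begin{align}
\sigma_1^2\sigma_2^2\,d\mu_{m_1}(p)\,d\mu_{m_2}(q)
&=\tfrac12\,\delta(Y\cdot Y-c_1^2+1)\,\delta(c_1C-S\,Y\cdot u-c_2)\,d^4Y\,dv(z)
\nonumber\\
&=\frac{r}{4S}\,\sigma(M)^3\,d\Omega(\hat e)\,d^4K\;.
\end{align}
Consequently
\begin{equation}
d\mu_{m_1}(p)\,d\mu_{m_2}(q)=J(k,l)\,d\mu_{m_1}(k)\,d\mu_{m_2}(l)\;,\qquad
J=\frac{\sigma(M)^2}{\sigma_1^2\sigma_2^2}\,\frac{r}{\bar r}\;.\label{J}
\end{equation}

We define the twist by the formula
\begin{equation}
\boxed{\;F\,\ket k\otimes\ket l
=J(k,l)^{1/2}\;U(\Lambda_1)\ket k\otimes U(\Lambda_2)\ket l\;.}\label{F}
\end{equation}
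\emph{For any two positive energy representations, $F$ is a unitary
intertwiner from $V_1\otimes_0V_2$ onto $V_1\otimes_\kappa V_2$. It commutes
with the intertwiners of each factor, and it tends strongly to $1$ as
$\kappa\to\infty$.} Indeed:

a) Up to sets of measure zero, (\ref{map}) is a bijection of each product of
mass-shells. The fibres are mapped unitarily, and $J^{1/2}$ compensates the
Jacobian (\ref{J}). Hence $F$ is unitary.

b) The momenta are intertwined because $p\oplus q=k+l$.

c) Under $(k,l)\to(\Lambda k,\Lambda l)$ the quantities $J$, $\chi_1$, $\chi_2$
are invariant, $b\to\Lambda b\Lambda^{-1}$ and $p\to\Lambda p$. Using
(\ref{lam}) we get
\begin{equation}
\Lambda_1(\Lambda k,\Lambda l)\,\Lambda=\Lambda\,\Lambda_1(k,l)\;,\qquad
\Lambda_2(\Lambda k,\Lambda l)\,\Lambda=\lambda(\Lambda,p)\,\Lambda_2(k,l)\;,
\end{equation}
which means that $F\,(U(\Lambda)\otimes U(\Lambda))=U_\kappa(\Lambda)\,F$.

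d) An intertwiner $V_1\to V_1'$ or $V_2\to V_2'$ does not change the momenta
and commutes with $U$, so it commutes with (\ref{F}).

e) Let $\kappa\to\infty$, with $U$ and ${\cal K}_\mu$ fixed in $V_1$ and $V_2$.
Then $J\to1$, $\chi_i\to0$ and $h(p)\to1$ at every $(k,l)$. For fixed masses
and a continuous wave function $\psi$ we have therefore $F^{-1}\psi\to\psi$
almost everywhere. The norms are equal, so the convergence holds in norm. It
extends to all states by density and by dominated convergence in the masses.

We add that the choice (\ref{K}) of additive momenta is forced by covariance.
Inside the cone, any fourvector function of the momentum has the form
$f(m){\cal K}_\mu/m$. Let $f$ be positive, continuous and increasing, and let
some unitary map make this fourvector additive for all pairs of masses. The
lower ends of the two mass spectra must then agree, which by (\ref{thr}) gives
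$f(m_1+m_2)=f(m_1)+f(m_2)$. Hence $f$ is linear.

If $\tau_0$ denotes the classical flip, the operator $\tau=F\tau_0F^{-1}$ is a
unitary, involutive and $\kappa$-covariant exchange. For two scalar particles
of mass $m$, with $c=\cosh m$, it is the point transformation
$(K,\hat e)\to(K,-\hat e)$. From (\ref{curved}) we get
\begin{equation}
\tau:\qquad z\to z\;,\qquad y\to y'=\frac{2c}{1+\sca{o}{z}}\,(o+z)-y\;.
\label{tau}
\end{equation}
This is the reflection of $y$ in the midpoint of the geodesic from $o$ to $z$.

As a check, let $(E_1,\vec P_1)$, $(E_2,\vec P_2)$ be the Majid--Ruegg momenta
of the two particles. We write $2c$ as the sum of their two expressions
(\ref{emb}) for $X_4$. The $X_+$ component of (\ref{tau}) then becomes
\begin{equation}
\e^{E_1'-E_2}=1+\frac{(\e^{E_1}+\e^{E_2})\vec P_1\vec P_2
+\e^{E_1}\sinh E_2\;\vec P_1^2-\e^{E_2}\sinh E_1\;\vec P_2^2}{1+C}\;.
\end{equation}
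Restoring $\kappa$ and expanding we obtain
\begin{align}
E_1'={}&E_2+\frac{\vec P_1\vec P_2}{\kappa}
+\frac{(E_1+E_2)\vec P_1\vec P_2+E_2\vec P_1^2-E_1\vec P_2^2}{2\kappa^2}\nonumber\\
&+\frac{\vec P_1\vec P_2\,(\vec P_1^2+\vec P_2^2)
+2E_1E_2(\vec P_1^2-\vec P_2^2-\vec P_1\vec P_2)}{4\kappa^3}+O(\kappa^{-4})\;,
\end{align}
in agreement with the perturbative formula (3.18) of \cite{yz1}.

Consider finally any continuous map of the on-shell pairs which preserves
$p\oplus q$ and commutes with the Lorentz transformations (\ref{tens}). It
sends $(K,\hat e)$ to some $(K,\hat e')$, and $\hat e'$ is invariant under the
rotations which fix $K$ and $\hat e$. Hence $\hat e'=\pm\hat e$, and the sign
is constant because the set of all $(K,\hat e)$ is connected. We conclude that
\emph{(\ref{tau}) is the only such map different from the identity}. This
proves the conjecture of \cite{yz1} in its finite $\kappa$ form.

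\section{Covariant $\kappa$-deformed Fock space.}

Let the one-particle space $V$ be any positive energy representation, and let
$V_0^n$ and $V_\kappa^n$ be its classical and $\kappa$-deformed tensor powers.
We put $W_0=W_1=1$ and
\begin{equation}
W_{n+1}=(1\otimes W_n)\,F_{V,V_0^n}=F_{V,V_\kappa^n}\,(1\otimes W_n)\;.\label{W}
\end{equation}
By induction $W_n$ is a unitary intertwiner from $V_0^n$ onto $V_\kappa^n$, and
the two expressions in (\ref{W}) agree by d). The first of them and e) show
that $W_n\to1$ strongly as $\kappa\to\infty$. Every permutation $s$ of the
factors is an intertwiner of $V_0^n$. Therefore
\begin{equation}
\pi_n(s)=W_n\,s\,W_n^{-1}\label{pi}
\end{equation}
\emph{is a unitary representation of the symmetric group on the on-shell
$n$-particle states, which commutes with the whole $\kappa$-Poincar\'e algebra
and has the standard limit for $\kappa\to\infty$.}

We denote by $\Pi_n$ the projector on the symmetric ($\kappa$-bosons) or
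antisymmetric ($\kappa$-fermions) vectors of $\pi_n$, and we define
\begin{equation}
{\cal F}_\kappa=\bigoplus_{n\geq0}\Pi_nV_\kappa^n\;.
\end{equation}
The scalar product is the ordinary one of $V^{\otimes n}$. The operator
$W=\bigoplus W_n$ maps unitarily the classical Fock space onto
${\cal F}_\kappa$.

By d), a permutation of the last $n$ factors commutes with $F_{V,V_0^n}$. We
get therefore from (\ref{W})
\begin{equation}
\pi_{n+1}(1\times s)=1\otimes\pi_n(s)\;,\qquad
\Pi_{n+1}\,(1\otimes\Pi_n)=\Pi_{n+1}\;.\label{tower}
\end{equation}
For $f\in V$ and an $n$-particle state $\Psi$ we introduce the creation
operator\footnote{We use the standard notation. In \cite{dlw} the roles of $a$
and $a^\dag$ are reversed. All operator relations below hold on the states
with finitely many particles.}
\begin{equation}
a^\dag(f)\,\Psi=\sqrt{n+1}\;\Pi_{n+1}(f\otimes\Psi)\;.\label{cre}
\end{equation}
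From (\ref{tower}) follows
\begin{equation}
a^\dag(f_1)\cdots a^\dag(f_n)\ket0=\sqrt{n!}\;\Pi_n(f_1\otimes\cdots\otimes f_n)\;.
\label{prod}
\end{equation}
Because $\Pi_{n+1}$ is an intertwiner, the oscillators transform according to
the coproducts (\ref{cop}), (\ref{con}):
\begin{equation}
\begin{aligned}
P_0\,a^\dag(p)&=a^\dag(p)\big(P_0(p)+P_0\big)\;,\\
P_i\,a^\dag(p)&=a^\dag(p)\big(P_i(p)+\e^{-P_0(p)}P_i\big)\;,\\
U_\kappa(\Lambda)\,a^\dag(p)&=a^\dag(\Lambda p)\,U_\kappa(\lambda(\Lambda,p))\;.
\end{aligned}\label{cov}
\end{equation}
Here $a^\dag(\Lambda p)$ creates the state $U(\Lambda)\ket p$, i.e.\ the Wigner
rotation of spin is understood. The first two relations are the ones required
in \cite{dlw}, and the third one expresses the Lorentz covariance.

We define the covariant $\kappa$-multiplication by inserting the twist between
the oscillator and the state ($F=1$ if one factor is the vacuum):
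\begin{equation}
a^\dag(f)\circ\Psi=\sqrt{n+1}\;\Pi_{n+1}F(f\otimes\Psi)\;,\qquad
a(f)\circ\Psi=\sqrt n\;(\langle f|\otimes1)F^{-1}\Psi\;.\label{circ}
\end{equation}
The multiple products are read from right to left. If $\Psi_l$ has the total
momentum $l$, formula (\ref{F}) gives
\begin{equation}
a^\dag(k)\circ\Psi_l=J(k,l)^{1/2}\;a^\dag(\Lambda_1k)\;U_\kappa(\Lambda_2)\Psi_l\;.
\label{dress}
\end{equation}
In \cite{dlw} the threemomenta of both factors are rescaled. In (\ref{dress})
they are Lorentz transformed, and for this reason they stay on-shell.

Let $a_0^\dag$, $a_0$ be the oscillators of the classical Fock space. Putting
$\Psi=W_n\Psi_0$ in (\ref{circ}) and using the second form of (\ref{W}) we
obtain
\begin{equation}
a^\dag(f)\circ W\Psi_0=W\,a_0^\dag(f)\Psi_0\;,\qquad
a(f)\circ W\Psi_0=W\,a_0(f)\Psi_0\;.\label{equiv}
\end{equation}
Hence on ${\cal F}_\kappa$, with anticommutators in the fermionic case,
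\begin{equation}
[a^\dag(f),a^\dag(f')]_\circ=[a(f),a(f')]_\circ=0\;,\qquad
[a(f),a^\dag(f')]_\circ=\langle f|f'\rangle\;.\label{ccr}
\end{equation}
It follows also from (\ref{equiv}) that the states
\begin{equation}
\ket{k_1,\ldots,k_n}=a^\dag(k_1)\circ\cdots\circ a^\dag(k_n)\circ\ket0
\label{state}
\end{equation}
are complete in ${\cal F}_\kappa$, have the standard scalar products, and are
(anti)symmetric in their labels. The generators act on them through the
iterated $\kappa$-coproducts, and since $W$ is an intertwiner the result is
\begin{align}
{\cal K}_\mu\,\ket{k_1,\ldots,k_n}&=(k_1+\cdots+k_n)_\mu\,\ket{k_1,\ldots,k_n}\;,
\label{add1}\\
U_\kappa(\Lambda)\,\ket{k_1,\ldots,k_n}&=\ket{\Lambda k_1,\ldots,\Lambda k_n}\;.
\label{add2}
\end{align}
We see that \emph{the classical addition law holds for all ten generators
${\cal K}_\mu$, $M_i$, $N_i$, on the whole Fock space.}

The state (\ref{state}) is an ordinary product of on-shell oscillators. From
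(\ref{W}) and (\ref{prod}) we have
\begin{equation}
\ket{k_1,\ldots,k_n}=\prod_{j=1}^{n-1}J(k_j,k_{j+1}+\cdots+k_n)^{1/2}\;
a^\dag(p_1)\cdots a^\dag(p_n)\ket0\;.
\end{equation}
The $p_j$ are obtained in $n-1$ steps. One evaluates (\ref{L12}) for the pair
$(k_1,k_2+\cdots+k_n)$, puts $p_1=\Lambda_1k_1$, and repeats the procedure for
$(\Lambda_2k_2,\ldots,\Lambda_2k_n)$.

For three particles we have, again by d),
\begin{equation}
\pi_3((23))=1\otimes\tau\;,\quad\pi_3((12))=\Phi\,(\tau\otimes1)\,\Phi^{-1}\;,\quad
\Phi=W_3\big[(F\otimes1)F_{V_0^2,V}\big]^{-1}.\label{Phi}
\end{equation}
This is the structure anticipated in \cite{yz3}, with the coassociator given
now by an explicit unitary operator. In (\ref{Phi}) the exchange of two
particles involves the third one. We shall show that this cannot be avoided.

\section{Binary exchange relations and three-particle states.}

We consider scalar particles of mass $m\geq0$ and the on-shell version of the
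general binary relation of \cite{dlw},
\begin{equation}
a^\dag(p)\,a^\dag(q)=G(p,q)\;a^\dag(\tilde p)\,a^\dag(\tilde q)\;,\label{bin}
\end{equation}
where $G\neq0$, $\tilde p$, $\tilde q$ depend continuously on $(p,q)$ and
$(\tilde p,\tilde q)\not\equiv(p,q)$. We call it covariant if the map
$\ket p\otimes\ket q\mapsto G\ket{\tilde p}\otimes\ket{\tilde q}$ commutes with
(\ref{tens}). By Sect.~3 the momenta $(\tilde p,\tilde q)$ are then given by
(\ref{tau}), and $G$ depends only on $M$. Applying (\ref{bin}) twice we see
that there are no two-particle states where $G^2\neq1$. If the two-particle
states of all masses are kept, we have therefore $G=\pm1$. The three-particle
wave functions $\psi(p_1,p_2,p_3)$ allowed by (\ref{bin}) are the square
integrable solutions of
\begin{equation}
\tau_1\psi=\tau_2\psi=\pm\psi\;,\qquad\tau_1=\tau\otimes1\;,\quad
\tau_2=1\otimes\tau\;.\label{sym}
\end{equation}
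We shall find all of them.

A triple of on-shell momenta is the same as a chain of points
\begin{equation}
x_0=o\;,\quad x_1=x(p_1)\;,\quad x_2=x(p_1\oplus p_2)\;,\quad x_3=x(K)\;,\quad
K=p_1\oplus p_2\oplus p_3\;,
\end{equation}
such that $\sca{x_j}{x_{j+1}}=c$ and the causal vectors $x_{j+1}-cx_j$ are
future directed. Now $M>3m$ denotes the mass of $K$, and $C=\cosh M$,
$S=\sinh M$. We put
\begin{equation}
A=1+\sca{x_0}{x_2}\;,\qquad B=1+\sca{x_1}{x_3}\;,\qquad Q=2c\,(C+c)\;.
\end{equation}
By (\ref{tau}), transported by $g(p_1)$ in the second case, each exchange moves
one vertex:
\begin{equation}
\tau_1:\;x_1\to\frac{2c}{A}(x_0+x_2)-x_1\;,\qquad
\tau_2:\;x_2\to\frac{2c}{B}(x_1+x_3)-x_2\;.
\end{equation}
Let $\vec w_1$, $\vec w_2$ be the projections of $x_1$, $x_2$ on the Euclidean
three-space orthogonal to $o$ and $K$, i.e.\ on the space of the rest frame.
Then
\begin{equation}
\begin{aligned}
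&\tau_1:\quad B\to2+\frac QA-B\;,&\quad&\vec w_1\to\frac{2c}{A}\vec w_2-\vec w_1\;,\\
&\tau_2:\quad A\to2+\frac QB-A\;,&&\vec w_2\to\frac{2c}{B}\vec w_1-\vec w_2\;.
\end{aligned}\label{moves}
\end{equation}
Both exchanges reverse the vector
\begin{equation}
\vec\nu=\vec w_2\times\vec w_1\;.
\end{equation}
Hence (\ref{sym}) is solved by every function
\begin{equation}
\psi=f(K,\vec\nu)\;,\qquad f(K,-\vec\nu)=\pm f(K,\vec\nu)\;.\label{sol}
\end{equation}
In order to show that there are no other solutions we shall prove that
$\tau_1\tau_2$ is ergodic on almost every level set of $(K,\vec\nu)$. The
chains with $\vec\nu=0$ form a set of measure zero and will be omitted.

i) \emph{The level sets are two-dimensional tori.} We subtract from the scalar
products of $x_1$, $x_2$ the contribution of the plane $(x_0,x_3)$. With
$a=A-1$ and $b=B-1$ we obtain
\begin{equation}
\begin{aligned}
S^2\,\vec w_1^{\,2}&=C^2+c^2+b^2-1-2Ccb\;,\\
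S^2\,\vec w_2^{\,2}&=C^2+c^2+a^2-1-2Cca\;,\\
S^2\,\vec w_1\vec w_2&=c\,(C^2-1+a+b)-C(c^2+ab)\;.
\end{aligned}\label{gram}
\end{equation}
The determinant of this Gram matrix gives
\begin{equation}
I:=(A-2)(B-2)(Q-AB)=I_0+S^2\vec\nu^{\,2}\;,\qquad I_0=(c^2-1)(C-c)^2\;.
\label{I}
\end{equation}
By (\ref{thr}) and (\ref{I}) the point $(A,B)$ lies in the bounded domain
$A>2$, $B>2$, $AB<Q$, on whose boundary $I$ vanishes. In the variables
$\rho_1=\ln(A-2)$, $\rho_2=\ln(B-2)$ the function
\begin{equation}
\ln I=\rho_1+\rho_2+\ln\big(Q-4-2\e^{\rho_1}-2\e^{\rho_2}-\e^{\rho_1+\rho_2}\big)
\end{equation}
has a convex domain and a negative definite Hessian. Therefore $I$ has a single
critical point, a nondegenerate maximum $I_*$, and its other level sets are
analytic ovals. The maximum lies at $A=B=A_*$, where
\begin{equation}
Q=2A_*(A_*-1)\;.\label{fix}
\end{equation}

Every point of the connected region $I>I_0$ comes from a chain. Indeed, some
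chains with $\vec\nu\neq0$ exist: one takes the mass of $p_1\oplus p_2$
strictly between $2m$ and $M-m$, and generic directions $\hat e$ in
(\ref{curved}). The Gram matrix (\ref{gram}) has positive determinant in the
whole region, so it stays positive definite and defines there a continuous
family of linearly independent $x_0,\ldots,x_3$. The nonzero causal vectors
$x_{j+1}-cx_j$ cannot change their time orientation in such a family.

Consequently the chains with given $K$ and $\vec\nu$ (and $I<I_*$) are labelled
by a point $(A,B)$ of the oval (\ref{I}) and by the polar angle $\varphi$ of
$\vec w_2$ around $\vec\nu$. The parameters of these tori fill the connected
and simply connected domain
\begin{equation}
{\cal D}=\{(C,I):\;C>\cosh3m\;,\;\;I_0(C)<I<I_*(C)\}\;.
\end{equation}

ii) \emph{The motion on a torus has two frequencies.} We start from $A_0=A$,
$A_1=B$, $\vec v_0=\vec w_2$, $\vec v_1=\vec w_1$ and apply in turn
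$\tau_2,\tau_1,\tau_2,\ldots$. By (\ref{moves}) the successive new values
satisfy\footnote{The first recursion belongs to the integrable family of
\cite{qrt}.}
\begin{equation}
A_{j+1}+A_{j-1}=2+\frac{Q}{A_j}\;,\qquad
\vec v_{j+1}+\vec v_{j-1}=\frac{2c}{A_j}\,\vec v_j\;,\label{rec}
\end{equation}
and $\vec v_j\times\vec v_{j+1}=\vec\nu$ for all $j$. Let
$\Theta(A,B)\in(0,\pi)$ be the angle between $\vec w_1$ and $\vec w_2$. By
(\ref{gram}) it is an analytic symmetric function. We obtain
$\tau_1\tau_2=\Sigma^2$, where
\begin{equation}
\Sigma:\;(A,B,\varphi)\mapsto\Big(B,\;2+\frac QB-A,\;\varphi+\Theta(A,B)\Big)\;.
\end{equation}
In the plane $(A,B)$ the map $\Sigma$ preserves $I$ and $dA\wedge dB$, so it
commutes with the Hamiltonian flow of $I$. Let $\vartheta$ be the time of this
flow along the oval, rescaled to the period $2\pi$. Then $\Sigma$ acts as a
rotation $\vartheta\to\vartheta+\alpha$. We denote by $\beta$ the mean value of
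$\Theta$ with respect to $\vartheta$. Both $\alpha$ and $\beta$ are analytic
functions on ${\cal D}$.

iii) \emph{The frequencies are independent.} For $I\to I_*$ the oval shrinks to
the nondegenerate maximum. After rescaling, the flow and the map $\Sigma$ tend
to their linearizations, so $\alpha$ tends to the rotation angle $\alpha_*$ of
the linearized map, whose trace is $-Q/A_*^2$. At the same time $\beta$ tends
to $\beta_*=\Theta(A_*,A_*)$, and at this point all $\vec v_j$ have equal
length. From (\ref{fix}) and (\ref{rec}) we get, with $\xi=1/A_*$,
\begin{equation}
\cos\alpha_*=\xi-1\;,\qquad\cos\beta_*=c\,\xi\;.\label{freq}
\end{equation}
When $C$ varies, $\xi$ runs over an interval. In particular $\alpha$ is not
constant. Suppose that $j\alpha+j'\beta\in2\pi\mathbb Z$ everywhere on
${\cal D}$ for some integers $j,j'$. Passing to the limit (\ref{freq}),
differentiating in $\xi$ and squaring, we obtain the polynomial identity
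\begin{equation}
j^2\,(1-c^2\xi^2)=j'^2c^2\,(2\xi-\xi^2)\;,
\end{equation}
which implies $j=j'=0$. By analyticity, for almost all $(C,I)$ the numbers
$\alpha$, $\beta$, $2\pi$ are rationally independent. Moreover $\alpha/2\pi$ is
Diophantine for almost all $(C,I)$, because the preimage of a null set under a
nonconstant analytic function is a null set.

iv) \emph{Ergodicity.} For such $(C,I)$ let $\Theta_j$ be the Fourier
coefficients of $\Theta(\vartheta)$. They decay exponentially, so the series
\begin{equation}
\zeta(\vartheta)=\sum_{j\neq0}\frac{\Theta_j\,\e^{ij\vartheta}}{\e^{ij\alpha}-1}
\end{equation}
defines a smooth function with
$\zeta(\vartheta+\alpha)-\zeta(\vartheta)=\Theta(\vartheta)-\beta$. In the
coordinates $(\vartheta,\varphi-\zeta(\vartheta))$ the map $\tau_1\tau_2$ is
the translation by $(2\alpha,2\beta)$, and its only invariant Fourier mode is
the constant one. A solution of (\ref{sym}) is invariant under $\tau_1\tau_2$.
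By Fubini's theorem it is therefore almost everywhere a function of
$(K,\vec\nu)$.

We conclude that \emph{for every finite $\kappa$ the three-particle states
allowed by the covariant binary relation (\ref{bin}) are exactly the square
integrable functions (\ref{sol}).} They depend on seven variables instead of
nine. The total spin is the degree of the spherical harmonic in the direction
of $\vec\nu$, so \emph{only even spins occur for $G=1$ and only odd spins for
$G=-1$.}

In the classical theory, and by (\ref{equiv}) also in ${\cal F}_\kappa$, an
(anti)symmetric wave function at fixed $K$ is an arbitrary function on the
product of $SO(3)$ with one sixth of the Dalitz plot. It contains all integer
spins. The relation (\ref{bin}) thus removes, for example, all three-boson
states of spin one, however large $\kappa$ is.\footnote{The failure of the
braid relation was known \cite{yz2}, \cite{yz3}. What is added here is the
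exact space of the remaining states. A similar loss of states is known for the
braided symmetric powers of finite-dimensional modules of quantum groups
\cite{bz}.}

\section{Final remarks.}

Our main result is the unitary twist (\ref{F}). It leads to the covariant
statistics (\ref{pi}), the on-shell $\kappa$-multiplication (\ref{dress}) with
canonical relations (\ref{ccr}), and the classical addition laws (\ref{add1}),
(\ref{add2}). Identical particles with the classical counting of states exist
therefore for the timelike $\kappa$-deformation at any finite $\kappa$. We
agree with \cite{akg} that the momenta $p_j$ of the tensor factors are not good
quantum numbers of identical particles. The unordered set of the labels $k_j$,
however, is well defined.

Three limitations should be stated:

i) The additive fourmomentum is ${\cal K}_\mu$, and not the generator $P_\mu$
used in \cite{dlw}. The two determine each other, so they lead to the same
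conservation law.

ii) For $n\geq3$ the formula (\ref{W}) uses one particular bracketing of the
factors. Other bracketings give unitarily equivalent Fock spaces, and we have
proved uniqueness only for the exchange of two scalar particles.

iii) The twist is constructed on positive energy representations, where
(\ref{thr}) keeps all composed momenta in the forward cone. We do not claim
that it is the sum of the particular formal series obtained in \cite{yz4}.

We have considered only free particles. It remains to study the fields on
$\kappa$-Minkowski space built from the oscillators (\ref{cre}), their
microcausality, and the cluster properties of interactions. By Sect.~5, if
such a theory is covariant and keeps the classical counting of states, its
on-shell oscillators cannot obey a binary relation of the form (\ref{bin}).

\end{document}
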